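\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\newcommand{\K}{\mathcal K}\newcommand{\X}{\mathcal X}\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}\newcommand{\N}{\mathcal N}\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}\newcommand{\Pj}{\mathcal P}\newcommand{\Ent}{\mathscr H}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B_2^n}\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}\newcommand{\bA}{\mathbf A}\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}
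\newcommand{\bh}{\mathbf h}\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bY}{\mathbf Y}\newcommand{\btau}{\bm\tau}\newcommand{\bzeta}{\bm\zeta}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\conv}{conv}

\title{Quantized Compressed Sensing via Projected Gradient Descent:\\ Exact Rates and Structured Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Yuan proved that, for sub-Gaussian sensing vectors, projected gradient descent (PGD) recovers signals in a star-shaped set from quantized measurements as accurately as Hamming distance minimization, up to logarithmic factors. We strengthen this theorem in two directions. First, we remove the logarithmic loss for every star-shaped set, along with an extra sample size requirement in the multi-bit case. New lower bounds show that the resulting rates are optimal up to constants in the main examples. For instance, the best possible uniform error for $k$-sparse vectors in $\R^n$ from $m$ Gaussian signs is $\Theta(\frac km\log\frac{enm}{k^2})$, and PGD attains it. Second, we prove a guarantee for deterministic sensing matrices in which only the dither is random. For partial random circulant matrices and an $L$-level quantizer it gives the near-optimal error $\widetilde O(\frac{k}{mL})$, where earlier bounds decay as $m^{-1/2}$.
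\end{abstract}

\section{Introduction}

Fix a resolution $\delta>0$ and an even number of levels $L\ge2$, or $L=\infty$. Put $M=(L-1)\delta/2$, let $[z]_M$ be the point of $[-M,M]$ nearest to $z$, and define the quantizer
\[
\Q(z)=\big[\delta\lfloor z/\delta\rfloor+\delta/2\big]_M .
\]
It jumps by $\delta$ at each point of $\T=\{j\delta:j\in\mathbb Z,\ |j|<L/2\}$. We observe
\[
\by=\Q(\bA\bx-\btau),\qquad \bA=[\ba_1,\dots,\ba_m]^\top\in\R^{m\times n},\quad \btau\in\R^m,
\]
and want to recover $\bx\in\K\cap\A$. Here $\A$ is the unit ball $\B$ or the unit sphere $\Sp$, and $\K$ is closed and star-shaped: $\lambda\K\subset\K$ for $\lambda\in[0,1]$. The main examples are the $k$-sparse vectors $\Sigma^n_k$, the $n_1\times n_2$ matrices $M^{n_1,n_2}_{\bar r}$ of rank at most $\bar r$, and the effectively sparse vectors $\sqrt k\,\mathbb B_1^n$. After rescaling the output, the three models of \cite{CY} take this form.

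\paragraph{1-bit compressed sensing (1bCS).} The matrix $\bA$ is standard Gaussian, $\btau=0$, $L=2$ and $\A=\Sp$. We take $\delta=\sqrt{2\pi}$, so that $\Q=\sqrt{\pi/2}\,\sign$.

\paragraph{Dithered 1-bit and multi-bit compressed sensing (D1bCS, DMbCS).} The $\tau_i$ are i.i.d.\ uniform on $[-\delta/2,\delta/2]$ and independent of $\bA$, and $\A=\B$. The two cases are $L=2$ and $L\ge4$.

\medskip
The benchmark decoder is Hamming distance minimization (HDM), which is intractable in general. For sub-Gaussian rows it achieves uniform error $O(r)$ over a signal set $\X$ once
\begin{equation}\label{eq:bench}
m\gtrsim\delta\Big(\frac{\omega^2(\K_{(r)})}{r^3}+\frac{\Ent(\X,r)}{r}\Big),
\end{equation}
with a logarithmic adjustment of the scale inside $\omega$ and $\Ent$ \cite{JLBB,OR,DM21,CY}. (Notation is in Section~\ref{sec:not}.) Following \cite{FJPY}, Matsumoto and Mazumdar \cite{MM} proved the rate $\widetilde O(k/m)$ in sparse 1bCS for normalized binary iterative hard thresholding (NBIHT). The main theorem of Chen and Yuan \cite{CY} extends this to PGD over any star-shaped set in all three models. Under \eqref{eq:bench}, both works give error $O(r\sqrt{\log(\delta/r)})$. For global convergence in DMbCS, \cite{CY} also requires $M\gtrsim\sqrt{\log(m/\omega^2(\X))}$ and $m\gtrsim\delta^{-2}\omega(\X)\omega(\K_{(\delta)})$, and conjectures that the last condition can be dropped.

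Later work treats instance optimality \cite{CM} and the role of normalization \cite{MMu}. Chen, Mazumdar and Yuan \cite{CMY} proved the lower bound $(k/(m\sqrt{\log m}))^{1/3}$ for effectively sparse signals. For sparse signals the standard lower bound is $k/(mL)$ \cite{JLBB,CY}. In both cases a logarithmic gap remained.

For structured matrices the gap is polynomial. With non-adaptive thresholds, the best rate we know for partial circulant matrices is $\widetilde O(\sqrt{k/m})$, due to Dirksen and Mendelson \cite{DM23}, whose result also tolerates noise. For matrices with the restricted isometry property (RIP) and $L=\infty$, Xu and Jacques \cite{XJ} obtained $\widetilde O((1+\delta)\sqrt{k/m})$ and asked for a bound of the form $\delta m^{-1/p}$. Going beyond sub-Gaussian matrices is also posed as an open problem in \cite{CY}.

\begin{table}[ht]
\centering\small\renewcommand\arraystretch{1.35}
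\caption{Uniform error of efficient decoders for $k$-sparse signals, with $r_*=\frac{k}{mL}\log\frac{enmL}{k^2}$.}
\begin{tabular}{lll}\hline\hline
model & earlier bound & PGD, this paper\\\hline
1bCS, D1bCS & $O(r_*\sqrt{\log(1/r_*)})$ \cite{MM,CY} & $O(r_*)$\\
DMbCS & $\widetilde O(\frac{k}{mL})$ if $m=\widetilde\Omega(kL)$ \cite{CY} & $O(r_*)$ if $m\gtrsim k\log\frac{enL}{k}$\\
partial circulant & $\widetilde O(\sqrt{k/m})$, $L=2$ \cite{DM23} & $\widetilde O(\frac{k}{mL})$\\
any RIP matrix, $L=\infty$ & $\widetilde O((1+\delta)\sqrt{k/m})$ \cite{XJ} & $\widetilde O(\delta\sqrt{k/m})$\\\hline
\end{tabular}
\end{table}

\subsection{Main contributions}

We keep the algorithm and the step sizes of \cite{CY}, and prove the following.
\begin{itemize}
\item Under \eqref{eq:bench}, PGD converges from any starting point to error $O(r)$ (Theorem~\ref{thm:main}). One argument covers all three models, and neither of the two extra multi-bit conditions is needed. For a single fixed signal the entropy term disappears.
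\item Two lower bounds (Theorems~\ref{thm:fano} and \ref{thm:cell}) match these rates including the logarithms, in the regimes listed in Corollary~\ref{cor:rates}. In particular, NBIHT is optimal for Gaussian matrices up to an absolute constant.
\item With dithering, the rate $1/m$ needs no independence between rows. It follows from the RIP and a flatness condition on $\bA$ (Theorem~\ref{thm:fixed}), and partial circulant matrices satisfy both (Corollary~\ref{cor:circ}).
\end{itemize}
The reduction to a restricted approximate invertibility condition (RAIC) is from \cite{FJPY,MM,CY}. Conditioning on the measurements that separate two points is from \cite{MM}, and clipping the multi-bit gradient is from \cite{CY}. The flatness condition is a form of the growth property in \cite{DM23}. The step that removes the logarithm is Proposition~\ref{pro:osc}. It sorts measurements by their distance to a threshold, in the spirit of margin-based analyses of halfspace learning \cite{BL}.

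\subsection{Notation}\label{sec:not}

Write $\K_{(r)}=(\K-\K)\cap r\B$ and $\|\bu\|_{\D^\circ}=\sup_{\bw\in\D}\bw^\top\bu$. The Gaussian width is $\omega(\D)=\E\|\bg\|_{\D^\circ}$ for a standard Gaussian $\bg$. We let $\Ent(\X,r)$ be the logarithm of the size of a smallest $r$-net contained in $\X$, and $\Pj_\K$ any nearest point map onto $\K$. The $\ell_2$ norm of the $s$ largest entries of $\bz$ in magnitude is $\|\bz\|_{[s]}$. A matrix has the $(k,\eta)$-RIP if $|m^{-1}\|\bA\bv\|_2^2-1|\le\eta$ on $\Sigma_k^n\cap\Sp$. Constants $c,C$ may change between lines and depend only on the sub-Gaussian parameter $\kappa$, when there is one.

The \emph{margin} of measurement $i$ at $\bp$ is $\Delta_i(\bp)=\dist(\ba_i^\top\bp-\tau_i,\T)$. An interval of length $z$ contains at most $1+z/\delta$ thresholds, so
\begin{equation}\label{eq:Q1}
|\Q(\ba_i^\top\bu-\tau_i)-\Q(\ba_i^\top\bp-\tau_i)|\le\delta\one\{\Delta_i(\bp)\le|\ba_i^\top(\bu-\bp)|\}+|\ba_i^\top(\bu-\bp)|.
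\end{equation}
For a uniform dither $\tau$, the value $\Q(z-\tau)$ almost surely equals the unsaturated quantization of $[z]_M-\tau$. Hence
\begin{equation}\label{eq:Q2}
\E\Q(z-\tau)=[z]_M,\qquad|\Q(z-\tau)-[z]_M|\le\delta,\qquad\PP(\dist(z-\tau,\T)\le\epsilon)\le2\epsilon/\delta.
\end{equation}

Section~\ref{sec:it} states the lower bounds, Section~\ref{sec:pgd} the two convergence theorems, and Section~\ref{sec:inst} their consequences. Longer proofs are in the appendix.

\section{Information-Theoretic Bounds}\label{sec:it}

A decoder is any function $\hat\bx$ of $(\bA,\btau,\by)$. The first bound reflects the local size of the signal set and applies even to a single fixed signal.

\begin{theorem}[Local lower bound]\label{thm:fano}
Consider 1bCS, or a dithered model with any random matrix satisfying $\E\ba_i\ba_i^\top\preceq\mathbf I_n$ for all $i$. Let $\be\in\Sp$ and $0<\rho\le1/2$. Let $\Z\subset\rho\Sp\cap\be^\perp$ be a finite set with $|\Z|\ge16$ and pairwise distances greater than $2\epsilon$, and put $\bx_\bz=\sqrt{1-\rho^2}\,\be+\bz$. If $m\rho/\delta\le c\log|\Z|$, then for every decoder there is $\bz\in\Z$ such that, when the signal is $\bx_\bz$,
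\[\PP(\|\hat\bx-\bx_\bz\|_2>\epsilon)\ge1/2.\]
\end{theorem}

For a subspace in 1bCS this is Long's bound \cite{Long}. The lifting $\bz\mapsto\bx_\bz$ is standard; see \cite{CMY}. The second bound shows that uniformity costs a further logarithm, so the entropy term in \eqref{eq:bench} cannot be dropped in general.

\begin{theorem}[The cost of uniformity]\label{thm:cell}
In 1bCS, suppose $\K$ contains a subspace of dimension $d+1$, where $2\le d\le m$. With probability at least $2/3$ there are $\bx,\bx'\in\K\cap\Sp$ with
\[\sign(\bA\bx)=\sign(\bA\bx')\qquad\text{and}\qquad\|\bx-\bx'\|_2\ge c\,\frac dm\log\frac{em}{d}.\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:lower}. The second uses a second moment argument of the kind used for symmetric perceptrons \cite{APZ}.

\section{Projected Gradient Descent}\label{sec:pgd}

Let $\bh(\bu,\bv)=m^{-1}\bA^\top\big(\Q(\bA\bu-\btau)-\Q(\bA\bv-\btau)\big)$. The vector $\bh(\bu,\bx)$ is a subgradient of the one-sided $\ell_1$ loss and can be computed from $\by$. Starting from any $\bx^{(0)}\in\K\cap\A$, PGD iterates
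\begin{equation}\label{eq:pgd}
\bx^{(t+1)}=\Pj_\A\Pj_\K\big(\bx^{(t)}-\bh(\bx^{(t)},\bx)\big).
\end{equation}
For sparse vectors this goes back to \cite{JLBB,JDV}. Our scaling of $\Q$ absorbs the step sizes of \cite{CY}.

\subsection{Convergence via RAIC}

The following is the argument of \cite[Corollary 8.3]{PVY}, keeping track of the test vector.

\begin{lem}\label{lem:proj}
Let $\bx\in\K\cap\B$, $\bz\in\R^n$, $0<\phi\le1$ and $\tilde\bx=\Pj_\K(\bz)$. Either $\|\tilde\bx-\bx\|_2\le\phi$, or there are $\bb,\bb'\in\K\cap2\B$ with $\|\bb-\bb'\|_2=\phi$ and $\|\tilde\bx-\bx\|_2\le2\phi^{-1}\langle\bb-\bb',\bz-\bx\rangle$.
\end{lem}
\begin{proof}
Expanding $\|\tilde\bx-\bz\|_2^2\le\|\bx-\bz\|_2^2$ gives $\|\tilde\bx-\bx\|_2^2\le2\langle\tilde\bx-\bx,\bz-\bx\rangle$. If $\lambda=\phi/\|\tilde\bx-\bx\|_2<1$, take $\bb=\lambda\tilde\bx$ and $\bb'=\lambda\bx$.
\end{proof}

It therefore suffices to bound $\bu-\bx-\bh(\bu,\bx)$ against such test vectors. A bound of this kind is called a RAIC.

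\subsection{A Sharp RAIC for Independent Rows}

Here the pairs $(\ba_i,\tau_i)$ are i.i.d., and $\kappa\ge4$ is fixed.

\begin{assumption}[Sensing vectors]\label{as1}
$\E\exp((\ba_1^\top\bw)^2/\kappa^2)\le2$ for all $\bw\in\B$.
\end{assumption}
\begin{assumption}[Weighted small-ball probability]\label{as2}
For all $\bp\in\A$, $\bw\in\B$ and $\epsilon>0$,
\[\E\big[\exp((\ba_1^\top\bw)^2/\kappa^2)\one\{\Delta_1(\bp)\le\epsilon\}\big]\le\kappa\epsilon/\delta.\]
\end{assumption}
\begin{assumption}[Contraction in the mean]\label{as3}
For some $\mu\le1/20$ and all $\bu,\bv\in\A$, we have $\|\bu-\bv-\E\bh(\bu,\bv)\|_2\le\mu\|\bu-\bv\|_2$.
\end{assumption}

The logarithm in \cite{MM,CY} arises when a point is replaced by a net point at distance $\epsilon$. A fraction of roughly $\epsilon/\delta$ of the measurements change, and their contribution is bounded by that of the worst subset of this size. However, a measurement with margin $2^j\epsilon$ changes only if it is perturbed by at least that much. This is rare enough to give a bound summable in $j$.

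\begin{pro}[Oscillation bound]\label{pro:osc}
Suppose Assumptions~\ref{as1}--\ref{as2} hold. Fix $\bq\in\A$, a symmetric set $\D\subset\B$ containing $0$, and $\epsilon>0$ with $\sigma:=m\epsilon/\delta\ge1\vee\omega^2(\D)$. With probability at least $1-Ce^{-\sigma}$,
\[\sup_{\bv,\bw\in\D}\ \frac\delta m\sum_{i=1}^m\one\{\Delta_i(\bq)\le\epsilon|\ba_i^\top\bv|\}\,|\ba_i^\top\bw|\le C\epsilon .\]
\end{pro}

Put $\overline\X=(2\K)\cap\A$ and $\bar\bh=\bh-\E\bh$. The next statement controls $\bar\bh$ around one point at one scale $R$, which may be much larger than $\delta$.

\begin{pro}[One scale]\label{pro:scale}
Under Assumptions~\ref{as1}--\ref{as3} there is a constant $C_0\ge4$ with the following property. Let $r>0$, $\D=r^{-1}\K_{(r)}$, $\bp\in\overline\X$, $R\ge2r$, $\gamma\in(0,1]$ and $\sigma=\gamma^2m(R\wedge\delta)/\delta$. If $\gamma^2\sigma\ge C_0(\omega^2(\D)+1)$, then with probability at least $1-Ce^{-\sigma/2}$,
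\[\|\bar\bh(\bu,\bp)\|_{\D^\circ}\le C\gamma R\qquad\text{for all }\bu\in\overline\X\text{ with }\|\bu-\bp\|_2\le R.\]
\end{pro}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose Assumptions~\ref{as1}--\ref{as3} hold. Let $\X$ be any nonempty subset of $\K\cap\A$, let $0<r\le c(\delta\wedge1)$, and assume
\begin{equation}\label{eq:sample}
s:=\frac{mr}{\delta}\ge\frac{\omega^2(\K_{(r)})}{r^2}+\Ent(\X,r)+1 .
\end{equation}
With probability at least $1-C\log(2+1/\delta)e^{-s}$, the following hold for all $\bx\in\X$, all $\bx^{(0)}\in\K\cap\A$ and all $t\ge0$.
\begin{itemize}
\item (Linear convergence) $\|\bx^{(t)}-\bx\|_2\le2^{1-t}+Cr$.
\item (Faster convergence) If $\mu=0$ and $\delta\ge2$, then $\|\bx^{(t)}-\bx\|_2\le Cr^{1-(3/4)^t}$.
\end{itemize}
\end{theorem}

The three statements are proved in Appendix~\ref{app:main}.

\begin{rem}
Assumptions~\ref{as1}--\ref{as3} replace the eight assumptions of \cite{CY}. We do not claim that they follow formally from those eight. They hold in all three models treated there (Lemma~\ref{lem:verify}).
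\end{rem}

\subsection{A RAIC for Deterministic Matrices}

Now $\bA$ is fixed, the dither is uniform, and $\A=\B$.

\begin{theorem}[Deterministic sensing matrices]\label{thm:fixed}
Let $r\in(0,1]$, $\D=r^{-1}\K_{(r)}$ and $\Gamma\ge1$. Let $s\in\{1,\dots,m\}$ satisfy $s\ge\Ent(\K\cap2\B,r)$. Assume:
\begin{itemize}
\item[(a)] $|m^{-1}\langle\bA\bv,\bA\bw\rangle-\langle\bv,\bw\rangle|\le1/20$ for all $\bv,\bw\in\D$;
\item[(b)] $\|\bA\bv\|_{[s]}\le\Gamma\sqrt s$ for all $\bv\in\D$;
\item[(c)] either $L=\infty$, or $M\ge\Gamma$ and $m\ge40\Gamma^2s$.
\end{itemize}
With probability at least $1-Ce^{-s}$ over the dither, for all $\bx,\bx^{(0)}\in\K\cap\B$ and $t\ge0$,
\[\|\bx^{(t)}-\bx\|_2\le2^{1-t}+C\Big(\frac{\Gamma\delta s}{m}+\Gamma^2r\Big).\]
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. Its main point is that the quantization errors at $\bu$ and $\bx$ share one dither, so their difference has variance $O(\delta|\ba_i^\top(\bu-\bx)|)$. The noise in the gradient thus shrinks as the iterate approaches the signal.

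\section{Instantiation for Specific Models}\label{sec:inst}

We say that PGD \emph{attains error $\epsilon$} if $\|\bx^{(t)}-\bx\|_2\le2^{1-t}+C\epsilon$ for all $t$ and all starting points.

\subsection{Sub-Gaussian Matrices}

\begin{lem}\label{lem:verify}
Assumptions~\ref{as1}--\ref{as3} hold in 1bCS with $\kappa=4$ and $\mu=0$. They hold in D1bCS and DMbCS if the rows are i.i.d., isotropic and satisfy Assumption~\ref{as1}, and $M\ge M_0$ for a constant $M_0=M_0(\kappa)$.
\end{lem}
\begin{proof}
In 1bCS let $g=\ba_1^\top\bp$. Then $\Delta_1(\bp)=|g|$, and $(\ba_1^\top\bw)^2\le g^2+g'^2$ for an independent standard normal $g'$. Assumptions~\ref{as1}--\ref{as2} follow from $\E e^{g'^2/16}\le2$ and $\E[e^{g^2/16}\one\{|g|\le\epsilon\}]\le2\epsilon/\sqrt{2\pi}$. Also $\E[\Q(\ba_1^\top\bu)\ba_1]=\bu$ on $\Sp$, so $\mu=0$.

With dithering, Assumption~\ref{as2} follows by conditioning on $\ba_1$ and using \eqref{eq:Q2}. For $\bw\in\B$, isotropy, \eqref{eq:Q2}, and the inequalities of H\"older and Chebyshev give
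\[|\bw^\top(\bu-\bv-\E\bh(\bu,\bv))|\le\E\big[|\ba_1^\top(\bu-\bv)||\ba_1^\top\bw|\one\{|\ba_1^\top\bu|\vee|\ba_1^\top\bv|>M\}\big]\le\frac CM\|\bu-\bv\|_2.\qedhere\]
\end{proof}

\begin{coro}[Exact rates]\label{cor:rates}
Consider the models of Lemma~\ref{lem:verify} with $L\le n$, and with $M=M_0$ in the dithered cases. Let $4\le k\le n$. For matrices let $n=n_1n_2$, $\bar r\le n_1\wedge n_2$ and $d=\bar r(n_1\vee n_2)\ge3$. In each row below, PGD attains error $\epsilon$ with probability at least $1-1/n$, for one fixed signal or for all of $\K\cap\A$ at once, as indicated.
\begin{center}\small\renewcommand\arraystretch{1.5}
\begin{tabular}{lllll}\hline
$\K$ & signals & $\epsilon$ & valid for $m\ge$ & matching lower bound in\\\hline
$\Sigma_k^n$ & fixed & $\frac{k}{mL}\log\frac{en}k$ & $Ck\log\frac{en}k$ & all models\\
$\Sigma_k^n$ & all & $\frac{k}{mL}\log\frac{enmL}{k^2}$ & $Ck\log\frac{enL}k$ & 1bCS; all models if $mL\le n$\\
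$M^{n_1,n_2}_{\bar r}$ & fixed & $\frac d{mL}$ & $Cd$ & all models\\
$M^{n_1,n_2}_{\bar r}$ & all & $\frac d{mL}\log\frac{emL}d$ & $Cd\log(eL)$ & 1bCS\\
$\sqrt k\,\mathbb B_1^n$ & either & $(\frac{k}{mL}\log\frac{en}k)^{1/3}$ & $CL^2k\log\frac{en}k$ & all models if $mL\le n$\\\hline
\end{tabular}
\end{center}
In the cases of the last column, every decoder has error at least $c\epsilon$ with probability at least $1/2$. This holds at some fixed signal in the rows marked ``fixed'' or ``either'', and for the supremum over signals in the rows marked ``all''.
\end{coro}
\begin{proof}
Here $\delta\asymp1/L$. Apply Theorem~\ref{thm:main} with $r$ a large multiple of $\epsilon$, and with $\X$ a singleton or $\K\cap\A$. Lemma~\ref{lem:geom} gives \eqref{eq:sample}. The fourth column gives $r\le c(\delta\wedge1)$. In every row $s$ exceeds a large multiple of $\log n$, which gives the probability.

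For the lower bounds we use Theorem~\ref{thm:fano}, with $\be$ the first coordinate vector in the vector cases. For $2\le k'\le n-1$, Lemma~\ref{lem:geom} provides a $c\rho$-separated set $\Z\subset\Sigma^n_{k'}\cap\rho\Sp\cap\be^\perp$ with $|\Z|\ge16$ and $\log|\Z|\gtrsim k'\log(en/k')$. Take $\rho$ to be a small multiple of $\epsilon$. Row 1 follows with $k'=k-1$. Row 3 follows by choosing $\be$ in a $d$-dimensional subspace contained in $\K$ and packing a sphere in the part of that subspace orthogonal to $\be$.

For row 5 take $k'=\lfloor k/(4\epsilon^2)\rfloor\ge4$. Then $\|\bx_\bz\|_1\le1+\sqrt k/2\le\sqrt k$. Since $mL\le n$, we have $k'\le k^{1/3}n^{2/3}/4$. Therefore $\log|\Z|\gtrsim k\epsilon^{-2}\log(en/k)=mL\epsilon$, as required.

Row 4 is Theorem~\ref{thm:cell}. For row 2 write $\log\frac{enmL}{k^2}=\log\frac{en}k+\log\frac{mL}k$. If the first term is the larger, as it is when $mL\le n$, use row 1. Otherwise use Theorem~\ref{thm:cell} with a subspace of dimension $k$.
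\end{proof}

\subsection{Partial Circulant Matrices}

Let $n\ge3$, and let $(g_j)_{j\in\mathbb Z_n}$ be independent, with mean zero, variance one and $\psi_2$ norm at most $\kappa$. Let $\bA$ consist of any $m$ prescribed rows of $\mathbf C_\bg=(g_{i-j})_{i,j\in\mathbb Z_n}$. The gradient in \eqref{eq:pgd} then costs $O(n\log n)$ operations.

\begin{coro}\label{cor:circ}
Use a uniform dither, a finite $L\ge2$, and $M=C_1\log^2n$ for a large constant $C_1$. Each of the following holds with probability at least $1-C/n$, uniformly over $\K\cap\B$.
\begin{itemize}
\item[(i)] If $\K=\Sigma^n_k$ and $m\ge Ck\log^4n\log(nL)$, PGD attains error $\dfrac{k\log^4n\log(nL)}{mL}$.
\item[(ii)] If $\K=\sqrt k\,\mathbb B_1^n$ and $m\ge CkL^2\log^{13}n$, PGD attains error $\Big(\dfrac{k\log n}{mL}\Big)^{1/3}\log^4n$.
\end{itemize}
\end{coro}
\begin{proof}
In (i) take $r=1/(mL)$ and $s=\lceil Ck\log(nL)\rceil$. In (ii) take $r=(k\log n/(mL))^{1/3}$ and $s=\lceil Ckr^{-2}\log n\rceil\asymp mLr$. By Lemma~\ref{lem:geom} and $m\le n$, in both cases $s\ge\Ent(\K\cap2\B,r)$ and $\D\subset\sqrt s\,\mathbb B_1^n\cap\B\subset2\conv(\Sigma^n_s\cap\B)$. The hypothesis makes $m$ at least a large multiple of $s\log^4n$. So Lemma~\ref{lem:circ} gives (a) and (b) of Theorem~\ref{thm:fixed} with $\Gamma=M$, and (c) holds as well. Finally, $\delta\le4\Gamma/L$.
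\end{proof}

The rows of $\bA$ are isotropic, so the lower bounds in rows 1 and 5 of Corollary~\ref{cor:rates} still apply. Thus (i), and (ii) for $mL\le n$, are optimal up to logarithmic factors.

\subsection{Arbitrary RIP Matrices}

The first part of the next result answers the question of \cite{XJ} for iterative hard thresholding. The second applies, for example, to subsampled Hadamard matrices.

\begin{coro}
Let $L=\infty$, $\delta\le1$, and $s=\lceil Ck\log(enm/\delta)\rceil\le m$. Let $\bA$ have the $(4k,1/20)$-RIP. With probability at least $1-Ce^{-s}$ over the dither, PGD attains error $\delta\sqrt{s/m}$ uniformly over $\Sigma^n_k\cap\B$. If all entries of $\bA$ are bounded by $B\ge1$ in magnitude, it also attains error $B\sqrt k\,\delta s/m$.
\end{coro}
\begin{proof}
Use Theorem~\ref{thm:fixed} with $r=\delta/m^2$. Condition (b) holds with $\Gamma=\sqrt{2m/s}$ by the RIP, and with $\Gamma=B\sqrt{2k}$ when the entries are bounded. Take the smaller available value.
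\end{proof}

\section{Conclusion}

For sub-Gaussian rows, PGD reaches error $O(r)$ under \eqref{eq:bench}, and this is optimal up to constants in the cases of Corollary~\ref{cor:rates}. With dithering, its $1/m$ decay persists for structured matrices. We have not proved Theorem~\ref{thm:cell} for the dithered models, so a logarithmic gap remains there for uniform low-rank recovery and for uniform sparse recovery with very large $mL$. The powers of $\log n$ in Corollary~\ref{cor:circ} are probably not sharp. All results concern noiseless measurements.

\begin{thebibliography}{99}\small
\bibitem{APZ} B. Aubin, W. Perkins, L. Zdeborov\'a. Storage capacity in symmetric binary perceptrons. \emph{J. Phys. A} 52, 2019.
\bibitem{BL} M.-F. Balcan, P. Long. Active and passive learning of linear separators under log-concave distributions. \emph{COLT}, 2013.
\bibitem{CP} E. Cand\`es, Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inf. Theory} 57, 2011.
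\bibitem{CM} J. Chen, A. Maleki. Instance optimal sparse recovery from nonlinear observations: a unified framework. arXiv:2609.02120.
\bibitem{CMY} J. Chen, A. Mazumdar, M. Yuan. Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750.
\bibitem{CY} J. Chen, M. Yuan. Optimal quantized compressed sensing via projected gradient descent. arXiv:2407.04951.
\bibitem{DM21} S. Dirksen, S. Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem{DM23} S. Dirksen, S. Mendelson. Robust one-bit compressed sensing with partial circulant matrices. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{FJPY} M. Friedlander, H. Jeong, Y. Plan, \"O. Y{\i}lmaz. NBIHT: an efficient algorithm for 1-bit compressed sensing with optimal error decay rate. \emph{IEEE Trans. Inf. Theory} 68, 2022.
\bibitem{JDV} L. Jacques, K. Degraux, C. De Vleeschouwer. Quantized iterative hard thresholding: bridging 1-bit and high-resolution quantized compressed sensing. arXiv:1305.1786.
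\bibitem{JLBB} L. Jacques, J. Laska, P. Boufounos, R. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inf. Theory} 59, 2013.
\bibitem{KMR} F. Krahmer, S. Mendelson, H. Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} 67, 2014.
\bibitem{Long} P. Long. On the sample complexity of PAC learning half-spaces against the uniform distribution. \emph{IEEE Trans. Neural Netw.} 6, 1995.
\bibitem{MM} N. Matsumoto, A. Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. \emph{J. ACM} 71, 2024.
\bibitem{MMu} A. Mazumdar, P. Mukherjee. On the role of normalization in binary iterative hard thresholding for 1-bit compressed sensing. arXiv:2607.15530.
\bibitem{Men} S. Mendelson. Upper bounds on product and multiplier empirical processes. \emph{Stochastic Process. Appl.} 126, 2016.
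\bibitem{OR} S. Oymak, B. Recht. Near-optimal bounds for binary embeddings of arbitrary sets. arXiv:1512.04433.
\bibitem{PV} Y. Plan, R. Vershynin. One-bit compressed sensing by linear programming. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{PVY} Y. Plan, R. Vershynin, E. Yudovina. High-dimensional estimation with geometric constraints. \emph{Inf. Inference} 6, 2017.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{XJ} C. Xu, L. Jacques. Quantized compressive sensing with RIP matrices: the benefit of dithering. \emph{Inf. Inference} 9, 2020.
\end{thebibliography}

\appendix

\section{The Proofs of Theorems \ref{thm:fano}--\ref{thm:cell} (Lower Bounds)}\label{app:lower}

\subsection{The Proof of Theorem \ref{thm:fano}}

Let $\bz$ be uniform on $\Z$ and independent of $(\bA,\btau)$. Given $(\bA,\btau)$, the value $y_i$ is determined by the bits $\one\{\ba_i^\top\bz\ge b\}$, where $b$ ranges over
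\[\T_i=\T+\tau_i-\sqrt{1-\rho^2}\,\ba_i^\top\be.\]
Let $v_i^2=\E_\bz(\ba_i^\top\bz)^2$, so that $\E v_i\le\rho$. By Chebyshev's inequality, the bit at $b$ has entropy at most $f_i(b)=H_2(\frac12\wedge v_i^2/b^2)$, where $H_2$ is the binary entropy. A change of variables gives $\int_\R f_i=Cv_i$.

Conditionally on $v_i$, the expected number of points of $\T_i$ in an interval $J$ is at most $2|J|/\delta$. With dithering this follows by averaging over $\tau_i$. In 1bCS, $\ba_i^\top\be$ is independent of $v_i$, and the single point of $\T_i$ has density at most $2/\sqrt{2\pi}$. Subadditivity of entropy gives
\[I(\bz;\by\mid\bA,\btau)\le\sum_i\E\sum_{b\in\T_i}f_i(b)\le\frac2\delta\sum_i\E\int_\R f_i\le\frac{Cm\rho}{\delta}\le\frac14\log|\Z|.\]
Also $\log2\le\frac14\log|\Z|$. By Fano's inequality, every estimator of $\bz$ fails with probability at least $1/2$. A decoder with error at most $\epsilon$ identifies $\bz$, so the claim follows.\qed

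\subsection{The Proof of Theorem \ref{thm:cell}}

Identify the subspace with $\R\times\R^d$, and write the restricted rows as $(g_i,\bb_i)$. Let $r=c\frac dm\log\frac{em}d$. Call $\bu\in\mathbb S^{d-1}$ \emph{good} if $|\bb_i^\top\bu|>r|g_i|$ for all $i$. For a good $\bu$, the unit vectors $(\pm r,\bu)/\sqrt{1+r^2}$ have the same signs and are at distance at least $r$. Let $W$ be the normalized measure of the good set. We must show $\PP(W>0)\ge2/3$.

Let $G$ be standard normal, and put
\[p_i=\PP(|G|\le r|g_i|\mid g_i),\qquad q_i=1-p_i,\qquad V=\sum_i(p_i/q_i)^2.\]
We have $p_i\le r|g_i|$ and $q_i\gtrsim e^{-r^2g_i^2}$. So for $r\le1/4$, Markov's inequality gives $V\le C_2mr^2$ with probability at least $9/10$, for an absolute constant $C_2$. Condition on such $(g_i)$. Note that $mr^{3/2}\lesssim c^{3/2}d$ and $mr=cd\log(em/d)$, while $\log(1/r)\ge\frac12\log(em/d)$ for small $c$. Hence, for small $c$,
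\begin{equation}\label{eq:small}
V/\sqrt r\le(d-1)/10,\qquad\sqrt{mV}\le\tfrac14(d-1)\log(1/r),\qquad r^{1/4}\le1/9.
\end{equation}

Now $\E W=\prod_iq_i$. For unit vectors $\bu,\bu'$ let $\theta=\sqrt{1-\langle\bu,\bu'\rangle^2}$. Given $\bb_i^\top\bu$, the variable $\bb_i^\top\bu'$ is Gaussian with standard deviation $\theta$. It therefore lies in $[-r|g_i|,r|g_i|]$ with conditional probability at most $\PP(|G|\le r|g_i|/\theta)\le p_i/\theta$. So both vectors satisfy constraint $i$ with probability at most $\min\{q_i^2+p_i^2(1/\theta-1),\,q_i\}$. Using $1/q_i=1+p_i/q_i$ and $\sum_ip_i/q_i\le\sqrt{mV}$, we obtain, for independent uniform $\bu,\bu'$,
\[\frac{\E W^2}{(\E W)^2}\le\E_\theta\min\big\{e^{V(1/\theta-1)},\ e^{\sqrt{mV}}\big\}.\]
The law of $\theta^2$ is $\mathrm{Beta}(\frac{d-1}2,\frac12)$, which has increasing likelihood ratio with respect to $\mathrm{Beta}(\frac{d-1}2,1)$. Thus $\PP(\theta\le z)\le z^{d-1}$. For $\theta\ge\sqrt r$ we have $1/\theta-1\le r^{-1/2}\log(1/\theta)$. By \eqref{eq:small}, the last display is at most
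\[\E\theta^{-(d-1)/10}+r^{(d-1)/2}e^{\sqrt{mV}}\le\tfrac{10}9+\tfrac19.\]
By Cauchy--Schwarz, $W>0$ with conditional probability at least $9/11$, and $\frac9{10}\cdot\frac9{11}>\frac23$.\qed

\section{The Proof of Theorem \ref{thm:main} (Main Result)}\label{app:main}

\subsection{Sums over Rarely Selected Rows}

\begin{lem}\label{lem:sel}
Let $(\ba_i,\theta_i)$ be i.i.d., with $\theta_i\in\{-1,0,1\}$, and let Assumption~\ref{as1} hold. Suppose
\[\E\big[|\theta_1|e^{(\ba_1^\top\bw)^2/2\kappa^2}\big]\le N/m\qquad\text{for all }\bw\in\B.\]
Let $\D\subset\B$ be symmetric with $0\in\D$, and let $1\vee\omega^2(\D)\le\sigma\le N$. With probability at least $1-Ce^{-\sigma}$:
\begin{itemize}
\item[(i)] $\sum_i|\theta_i|\le CN$;
\item[(ii)] $\|\sum_i(\theta_i\ba_i-\E\theta_i\ba_i)\|_{\D^\circ}\le C\sqrt{N\sigma}$;
\item[(iii)] $\sum_{i\in I}|\theta_i\ba_i^\top\bw|\le C(\sigma^{1/2}|I|^{1/2}+N^{1/4}|I|^{3/4})$ for all $I\subset\{1,\dots,m\}$ and $\bw\in\D$.
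\end{itemize}
\end{lem}
\begin{proof}
Let $\rho=1\wedge(N/m)$. Taking $\bw=0$ shows $\PP(\theta_i\ne0)\le\rho$. On an enlarged probability space choose Bernoulli($\rho$) variables $\beta_i\ge|\theta_i|$ so that the triples $(\ba_i,\theta_i,\beta_i)$ are i.i.d. Let $S=\{i:\beta_i=1\}$. By Bernstein's inequality, $||S|-\rho m|\le C\sqrt{N\sigma}$ with probability at least $1-2e^{-\sigma}$. Then $|S|\le CN$, which gives (i).

Condition on such an $S$. The vectors $\bY_i=\theta_i\ba_i$, $i\in S$, are i.i.d.\ copies of a vector $\bY$ with
\[\E e^{(\bY^\top\bw)^2/2\kappa^2}\le1+\rho^{-1}\E\big[|\theta_1|e^{(\ba_1^\top\bw)^2/2\kappa^2}\big]\le3\qquad(\bw\in\B).\]
Here we use Assumption~\ref{as1} if $\rho=1$. So $\bY$ is sub-Gaussian and $\|\E\bY\|_2\le C$. Fix $I\subset S$ of size $\ell$ and signs $\varepsilon_i$. For $\sigma'\ge\sigma$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:fixI}
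\Big\|\sum_{i\in I}\varepsilon_i(\bY_i-\E\bY)\Big\|_{\D^\circ}\le C\sqrt{\ell\sigma'}
\end{equation}
with probability at least $1-2e^{-\sigma'}$. The sum in (ii) equals $\sum_{i\in S}(\bY_i-\E\bY)+(|S|-\rho m)\E\bY$, so (ii) follows.

For (iii), take $\sigma'=\sigma+\ell\log(4e|S|/\ell)$ in \eqref{eq:fixI}. There are at most $(2e|S|/\ell)^\ell$ choices of $(I,\varepsilon)$ for each $\ell$, so the total failure probability is at most $2e^{-\sigma}\sum_{\ell\ge1}2^{-\ell}$. Adding back the mean, we get
\[\sum_{i\in I}|\bY_i^\top\bw|\le C\sqrt{\ell\sigma}+C\ell\sqrt{\log(4e|S|/\ell)}\le C\sqrt{\ell\sigma}+C|S|^{1/4}\ell^{3/4}.\]
For a general $I$, apply this to $I\cap S$.
\end{proof}

\subsection{The Proof of Proposition \ref{pro:osc}}

For each $j\ge0$ apply Lemma~\ref{lem:sel} with $\theta_i=\one\{\Delta_i(\bq)\le2^j\epsilon\}$, with $N=\kappa2^j\sigma$, and with $(j+1)\sigma$ in place of $\sigma$. Assumption~\ref{as2} gives the hypothesis. All these events hold together with probability at least $1-Ce^{-\sigma}$.

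Fix $\bv\in\D$. Split $\{i:\Delta_i(\bq)\le\epsilon|\ba_i^\top\bv|\}$ into $I_0$, where $\Delta_i(\bq)\le\epsilon$, and $I_j$ for $j\ge1$, where $2^{j-1}\epsilon<\Delta_i(\bq)\le2^j\epsilon$. By (iii), for every $\bw\in\D$,
\begin{equation}\label{eq:band}
\sum_{i\in I_j}|\ba_i^\top\bw|\le C\Big(\sqrt{(j+1)\sigma|I_j|}+(2^j\sigma)^{1/4}|I_j|^{3/4}\Big).
\end{equation}
For $j\ge1$ and $\bw=\bv$, the left side is at least $2^{j-1}|I_j|$. Therefore
\[|I_j|\le C\max\{(j+1)4^{-j},8^{-j}\}\,\sigma=C(j+1)4^{-j}\sigma.\]
This also holds for $j=0$, by (i). Substituting it into \eqref{eq:band} bounds the left side by $C(j+1)2^{-j}\sigma$ for every $\bw\in\D$. Sum over $j$ and multiply by $\delta/m$.\qed

\subsection{The Proof of Proposition \ref{pro:scale}}

Let $U=\{\bu\in\overline\X:\|\bu-\bp\|_2\le R\}$. Since $\K-\K$ is star-shaped and $R\ge2r$, we have $U\subset\bp+R\D$. By Sudakov's inequality, $U$ contains a $\gamma R$-net $\N$ with $\log|\N|\le C\omega^2(\D)/\gamma^2\le\sigma/2$, provided $C_0$ is large. Put $\D'=\gamma^{-1}(\D-\D)\cap\B$. This set contains $\D$, and
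\[1\vee\omega^2(\D')\le\sigma\le\gamma^2\min\{m,\ mR/\delta\}.\]
For $\bu\in U$ with nearest net point $\bq$,
\[\bar\bh(\bu,\bp)=\bar\bh(\bq,\bp)+\bh(\bu,\bq)-\E\bh(\bu,\bq).\]
The last term has Euclidean norm at most $2\gamma R$ by Assumption~\ref{as3}. For a fixed $\bq$ we bound the other two terms with probability at least $1-Ce^{-\sigma}$. A union bound over $\N$ then completes the proof.

\paragraph{Bounding $\bar\bh(\bq,\bp)$.} Let $\bv=(\bq-\bp)/R\in\B$. Write
\[\Q(\ba_i^\top\bq-\tau_i)-\Q(\ba_i^\top\bp-\tau_i)=\delta\theta_i+R\xi_i,\]
where $\theta_i\in\{-1,0,1\}$ is the sign of the left side, which is a multiple of $\delta$. By \eqref{eq:Q1}, $|\xi_i|\le|\ba_i^\top\bv|$. Also $\theta_i\ne0$ implies $\Delta_i(\bp)\le R|\ba_i^\top\bv|$. Splitting according to $j-1\le|\ba_1^\top\bv|<j$, and using Cauchy--Schwarz and Assumption~\ref{as2}, we get for $\bw\in\B$
\[\E\big[|\theta_1|e^{(\ba_1^\top\bw)^2/2\kappa^2}\big]\le\sum_{j\ge1}e^{-(j-1)^2/2\kappa^2}\,\E\big[e^{((\ba_1^\top\bv)^2+(\ba_1^\top\bw)^2)/2\kappa^2}\one\{\Delta_1(\bp)\le jR\}\big]\le\frac{CR}\delta.\]
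Lemma~\ref{lem:sel}(ii) with $N=CmR/\delta$ controls the $\theta_i$ part, and Lemma~\ref{lem:prod} controls the $\xi_i$ part. Together they give
\[\|\bar\bh(\bq,\bp)\|_{\D^\circ}\le C\frac\delta m\sqrt{N\sigma}+CR\sqrt{\sigma/m}\le C\gamma R.\]

\paragraph{Bounding $\bh(\bu,\bq)$.} We have $\bu-\bq=\gamma R\bv$ for some $\bv\in\D'$. By \eqref{eq:Q1}, for $\bw\in\D$,
\[|\bw^\top\bh(\bu,\bq)|\le\frac\delta m\sum_i\one\{\Delta_i(\bq)\le\gamma R|\ba_i^\top\bv|\}|\ba_i^\top\bw|+\frac{\gamma R}m\|\bA\bv\|_2\|\bA\bw\|_2.\]
Both terms are at most $C\gamma R$, uniformly over $\bv,\bw\in\D'$. For the first, use Proposition~\ref{pro:osc} with $\epsilon=\gamma R$, noting that $m\epsilon/\delta\ge\sigma$. For the second, use Lemma~\ref{lem:prod}.\qed

\subsection{RAIC and Convergence}

Let $\D=r^{-1}\K_{(r)}$ and $R_j=2^jC_0r$ for $0\le j\le J$, where $J$ is the first index with $R_J\ge2$. For small $c$ we have $R_0\le\delta\wedge1$. Set $\gamma_j=(R_0/(R_j\wedge\delta))^{1/4}\le1$. The corresponding parameter $\sigma_j$ in Proposition~\ref{pro:scale} satisfies $\gamma_j^2\sigma_j=C_0s$, so the proposition applies by \eqref{eq:sample}.

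Use it for every $j$ and every $\bp$ in a smallest $r$-net of $\X$. Since $C_0\ge4$, the failure probability is at most
\[Ce^s\sum_je^{-2s/\gamma_j^2}\le C\sum_je^{-s/\gamma_j^2}\le C\log(2+1/\delta)e^{-s}.\]
Indeed $\gamma_j^{-2}=2^{j/2}$ while $R_j\le\delta$, and at most $C\log(2+1/\delta)$ indices remain.

Let $\bx\in\X$, $\bu\in\overline\X$ and $\rho=\|\bu-\bx\|_2\vee r\le2$. Choose a net point $\bp$ within $r$ of $\bx$, and the least $j$ with $R_j\ge\|\bu-\bp\|_2$. Then $R_j\le C\rho$. From $\bar\bh(\bu,\bx)=\bar\bh(\bu,\bp)-\bar\bh(\bx,\bp)$ we get $\|\bar\bh(\bu,\bx)\|_{\D^\circ}\le C(\gamma_jR_j+R_0)$. With Assumption~\ref{as3}, this is the RAIC
\begin{equation}\label{eq:raic}
\|\bu-\bx-\bh(\bu,\bx)\|_{\D^\circ}\le\mu\rho+Cr^{1/4}\rho^{3/4}+C(r/\delta)^{1/4}\rho .
\end{equation}
By Young's inequality, the right side is at most $\rho/10+Cr$ when $c$ is small.

Let $\tilde\bx=\Pj_\K(\bu-\bh(\bu,\bx))$. Lemma~\ref{lem:proj} with $\phi=r$ gives $\|\tilde\bx-\bx\|_2\le\rho/5+Cr\le1/2$. If $\A=\B$, then $\Pj_\A\tilde\bx\in\K$. If $\A=\Sp$, then $\|\tilde\bx\|_2\ge1/2$, so $\Pj_\A\tilde\bx\in2\K$. By induction all iterates stay in $\overline\X$.

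In both cases $\|\Pj_\A\tilde\bx-\bx\|_2\le2\|\tilde\bx-\bx\|_2$. So $\rho_t=\|\bx^{(t)}-\bx\|_2\vee r$ satisfies $\rho_{t+1}\le\rho_t/2+Cr$, which proves linear convergence.

If $\mu=0$ and $\delta\ge2$, the last term of \eqref{eq:raic} is dominated by the middle one. Then $\rho_{t+1}\le(C_3r)^{1/4}\rho_t^{3/4}$ for a constant $C_3\ge2$. Iterating gives $\rho_t/(C_3r)\le r^{-(3/4)^t}$.\qed

\section{The Proof of Theorem \ref{thm:fixed} (Deterministic Matrices)}\label{app:fixed}

Put $\epsilon=\Gamma\delta s/m$. For $\bu,\bv\in\K$ let $R_{\bu\bv}=\|\bu-\bv\|_2\vee r$, so that $(\bu-\bv)/R_{\bu\bv}\in\D$. Also $\K\cap\B\subset\D$, since $\K$ is star-shaped and $r\le1$. By (a), $\|\bA\bw\|_2^2\le2m$ on $\D$. By (b), separating the $s$ largest entries gives, for $\bw\in\D$,
\begin{equation}\label{eq:split}
\bA\bw=\bz'+\bz'',\qquad\|\bz'\|_1\le\Gamma s,\qquad|z_i''|\le\Gamma\wedge|\ba_i^\top\bw|.
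\end{equation}
In particular, at most $s$ entries of $\bA\bw$ exceed $\Gamma$ in magnitude. Define
\[\bzeta(\bu,\bv)=\Q(\bA\bu-\btau)-\Q(\bA\bv-\btau)-[\bA\bu]_M+[\bA\bv]_M.\]
By \eqref{eq:Q2}, $\bar\bh=m^{-1}\bA^\top\bzeta$, and the entries of $\bzeta(\bu,\bv)$ are independent, centered and bounded by $2\delta$. As $\Q$ is monotone, the expected absolute difference of the two quantized values is $|[\ba_i^\top\bu]_M-[\ba_i^\top\bv]_M|$. Hence
\begin{equation}\label{eq:var}
\E|\zeta_i(\bu,\bv)|\le2|\ba_i^\top(\bu-\bv)|,\qquad\E\zeta_i(\bu,\bv)^2\le4\delta|\ba_i^\top(\bu-\bv)|.
\end{equation}
From \eqref{eq:split} we also have
\begin{equation}\label{eq:l1}
\|\bar\bh(\bu,\bv)\|_{\D^\circ}\le2\epsilon+\Gamma\|\bzeta(\bu,\bv)\|_1/m .
\end{equation}

\paragraph{The mean.} Let $\bu,\bx\in\K\cap\B$, $R=R_{\bu\bx}$ and $S=\{i:|\ba_i^\top\bu|\vee|\ba_i^\top\bx|>M\}$. This set is empty if $L=\infty$, and otherwise $|S|\le2s$ because $M\ge\Gamma$. For $\bw\in\D$, (b) bounds the sum below by $2\Gamma^2sR$. So (a) and (c) give
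\begin{equation}\label{eq:bias}
|\bw^\top(\bu-\bx-\E\bh(\bu,\bx))|\le\frac R{20}+\frac1m\sum_{i\in S}|\ba_i^\top(\bu-\bx)||\ba_i^\top\bw|\le\frac R{10}.
\end{equation}

\paragraph{A net.} Let $\N$ be an $r$-net of $\K\cap2\B$ with $|\N|\le e^s$, and let $\mathcal W=\{(\bp-\bq)/R_{\bp\bq}:\bp,\bq\in\N\}\subset\D$. We claim that with probability at least $1-Ce^{-s}$, for all $\bp,\bq\in\N$ and $\bw\in\mathcal W$,
\begin{align}
\|\bzeta(\bp,\bq)\|_1&\le C(mR_{\bp\bq}+\delta s),\label{eq:E1}\\
\#\{i:\Delta_i(\bp)\le\Gamma r\}&\le C(m\Gamma r/\delta+s),\label{eq:E2}\\
|\bw^\top\bar\bh(\bp,\bq)|&\le C\big(\sqrt{\epsilon R_{\bp\bq}}+\epsilon\big).\label{eq:E3}
\end{align}
Each is Bernstein's inequality with failure probability $2e^{-5s}$, followed by a union bound over at most $e^{4s}$ choices. The means in \eqref{eq:E1} and \eqref{eq:E2} are bounded by \eqref{eq:var} and \eqref{eq:Q2}. For \eqref{eq:E3} use \eqref{eq:split}. First, $|\langle\bzeta(\bp,\bq),\bz'\rangle|\le2\Gamma\delta s$. Second, $\langle\bzeta(\bp,\bq),\bz''\rangle$ has centered summands bounded by $2\Gamma\delta$, and variance at most
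\[4\Gamma\delta\sum_i|\ba_i^\top(\bp-\bq)||\ba_i^\top\bw|\le8\Gamma\delta mR_{\bp\bq}.\]

\paragraph{Moving the points to the net.} Choose $\bp,\bq\in\N$ within $r$ of $\bu,\bx$, respectively. Then $R_{\bp\bq}\le3R$. At most $s$ indices have $|\ba_i^\top(\bu-\bp)|>\Gamma r$. So \eqref{eq:Q1} and \eqref{eq:E2} give
\[\|\bzeta(\bu,\bp)\|_1\le\delta\,\#\{i:\Delta_i(\bp)\le\Gamma r\}+\delta s+2\|\bA(\bu-\bp)\|_1\le C(m\Gamma r+\delta s).\]
The same holds for $(\bx,\bq)$. By \eqref{eq:l1},
\begin{equation}\label{eq:move}
\|\bar\bh(\bu,\bx)-\bar\bh(\bp,\bq)\|_{\D^\circ}\le C(\epsilon+\Gamma^2r).
\end{equation}

\paragraph{Moving the test vector to the net.} Let $\phi=C_4\Gamma r$ for a large constant $C_4$. If $\phi>1$ the theorem is trivial, since errors are at most $2$. Otherwise let $\bw=(\bb-\bb')/\phi\in\D$ be as in Lemma~\ref{lem:proj}. Replacing $\bb,\bb'$ by net points gives
\[\bw=\lambda\bw_0+(r/\phi)(\bw_1-\bw_2),\qquad0\le\lambda\le3,\quad\bw_0\in\mathcal W,\quad\bw_1,\bw_2\in\D.\]
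Apply \eqref{eq:E3} to $\bw_0$, and apply \eqref{eq:l1} and \eqref{eq:E1} to $\bw_1,\bw_2$. This yields
\[|\bw^\top\bar\bh(\bp,\bq)|\le C(\sqrt{\epsilon R}+\epsilon)+CR/C_4\le R/10+C\epsilon\]
for $C_4$ large enough. Together with \eqref{eq:bias} and \eqref{eq:move},
\[|\bw^\top(\bu-\bx-\bh(\bu,\bx))|\le R/5+C(\epsilon+\Gamma^2r).\]
Projection onto $\B$ is nonexpansive and maps $\K$ into $\K\cap\B$. Lemma~\ref{lem:proj} therefore gives
\[\|\bx^{(t+1)}-\bx\|_2\le\tfrac25\|\bx^{(t)}-\bx\|_2+C(\epsilon+\Gamma^2r),\]
and the theorem follows by iteration.\qed

\section{Technical Lemmas}

\begin{lem}[{\cite[Section 8.6]{Ver}}]\label{lem:chain}
Let $\bY$ be a random vector with $\|\bY^\top\bw\|_{\psi_2}\le K\|\bw\|_2$ for all $\bw$. Let $0\in\D\subset\B$ and $\sigma\ge0$. With probability at least $1-2e^{-\sigma}$, $\sup_{\bw\in\D}|\bY^\top\bw|\le CK(\omega(\D)+\sqrt\sigma)$.
\end{lem}

\begin{lem}[Product processes \cite{Men}]\label{lem:prod}
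Let $(\ba_i,\xi_i)$ be i.i.d.\ pairs satisfying Assumption~\ref{as1} and $\|\xi_i\|_{\psi_2}\le\kappa$, where $\xi_i$ may depend on $\ba_i$. Let $0\in\D\subset\B$ and $1\vee\omega^2(\D)\le\sigma\le m$. With probability at least $1-Ce^{-\sigma}$,
\[\sup_{\bw\in\D}\Big|\frac1m\sum_i\xi_i\ba_i^\top\bw-\E\xi_1\ba_1^\top\bw\Big|\le C\sqrt{\frac\sigma m}\qquad\text{and}\qquad\sup_{\bw\in\D}\|\bA\bw\|_2^2\le Cm.\]
\end{lem}

\begin{lem}[Standard geometric estimates; see \cite{CP,PV,Ver}]\label{lem:geom}
Let $0<r\le1$ and $d=\bar r(n_1\vee n_2)$, and let $\X$ be any subset of $\K\cap2\B$.
\begin{itemize}
\item For $\K=\Sigma^n_k$: $\omega^2(\K_{(r)})\le Cr^2k\log\frac{en}k$ and $\Ent(\X,r)\le Ck\log\frac{en}{kr}$.
\item For $\K=M^{n_1,n_2}_{\bar r}$: $\omega^2(\K_{(r)})\le Cr^2d$ and $\Ent(\X,r)\le Cd\log\frac er$.
\item For $\K=\sqrt k\,\mathbb B_1^n$: $\omega^2(\K_{(r)})\le Ck\log\frac{en}k$ and $\Ent(\X,r)\le Cr^{-2}k\log\frac{en}k$. Moreover $\K\cap\B\subset2\conv(\Sigma^n_k\cap\B)$.
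\item For $2\le k\le n$, the set $\Sigma^n_k\cap\Sp$ contains a $c$-separated subset of size at least $16\vee\exp(ck\log\frac{en}k)$, by the Gilbert--Varshamov and volume bounds.
\end{itemize}
\end{lem}

\begin{lem}[Circulant matrices]\label{lem:circ}
Let $\bA$ be as in Corollary~\ref{cor:circ} and let $m\ge Cs\log^4n$. With probability at least $1-C/n$, the matrix $\bA$ has the $(2s,1/80)$-RIP, and $\|\bA\bw\|_{[s]}\le C\sqrt s\log^2n$ for all $\bw\in\Sigma^n_s\cap\B$.
\end{lem}
\begin{proof}
By \cite[Theorem 4.1]{KMR}, the $(s,\eta)$-RIP holds with probability at least $1-p$ once $m\ge C\eta^{-2}s\max\{\log^2s\log^2n,\log(1/p)\}$. This gives the first claim.

The second is a version of the growth property of \cite{DM23}, and we include a proof. Let $\mathcal V=\Sigma^n_s\cap\B$. It suffices to bound the supremum over $\bv,\bw\in\mathcal V$ of $\bv^\top\mathbf C_\bg\bw=\langle\bg,\bv\star\bw\rangle$, where $(\bv\star\bw)_l=\sum_jv_{l+j}w_j$. Let $\|\bv\|_*$ be the $\ell_\infty$ norm of the unnormalized discrete Fourier transform of $\bv$. By Parseval's identity, the process has sub-Gaussian increments with respect to $\|\bv-\bv'\|_*+\|\bw-\bw'\|_*$. On $\mathcal V$ we have $\|\bv\|_*\le\|\bv\|_1\le\sqrt s$.

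For $u\le1$, the volume bound shows that the entropy of $\mathcal V$ at scale $u$ in $\|\cdot\|_*$ is at most $Cs\log(en/u)$. For $1\le u\le\sqrt s$ it is at most $Csu^{-2}\log^2n$, by Maurey's method. Indeed, each $\bv\in\sqrt s\,\mathbb B_1^n$ is the mean of a random vector with values in $\{0,\pm\sqrt s\,\be_j\}$, and an average of $N$ independent copies is within $C\sqrt{s\log n/N}$ of $\bv$ in expected $\|\cdot\|_*$ norm. The entropy integral is therefore at most $C\sqrt s\log^2n$, and the diameter is at most $C\sqrt s$. The tail form of Dudley's inequality \cite[Theorem 8.1.6]{Ver} completes the proof.
\end{proof}

\end{document}
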